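\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\arccosh}{arccosh}

\title{Which backgrounds can reproduce the QCD Wilson line?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kol and Sonnenschein compared the classical Wilson lines of four holographic models with lattice Yang-Mills theory, and favored the Klebanov-Strassler background. We study the same question for general solutions of two derivative gravity with a radial warp factor. We show that the static force $F(\ell)$ fixes a threshold for the mass $m_2$ of the lightest tensor glueball. No solution lies below it. For a QCD-like force, every mass above it is attained by a five dimensional solution which reproduces the force exactly at all distances. If $F\le\sigma+e/\ell^2$, with $\sigma$ the string tension, then $m_2\ge\kappa\sqrt{\sigma/e}$ with the optimal constant $\kappa\simeq1.30$. For warped Calabi-Yau backgrounds we prove a much stronger bound. The lattice data violate it, which excludes the Klebanov-Strassler model together with its whole class. Under mild assumptions on the force outside the measured range, the data lie above the general threshold.
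\end{abstract}

\section{Introduction}

In a holographic background the quark anti-quark potential $E(\ell)$ is the energy of a string hanging from the boundary \cite{Maldacena,Kinar}. Kol and Sonnenschein \cite{Kol} asked whether the classical string can match the lattice potential at every length when the background is required to solve equations of motion. They found a condition for Coulombic behavior at short distances, and compared four solutions with the lattice in units of the string tension $\sigma$ and the scalar glueball mass. The Klebanov-Strassler (KS) background \cite{KS} came out best, followed by the non-critical $AdS_6$ model \cite{Kuperstein}. All four potentials had a negative constant term.

Many other backgrounds have been fitted to the lattice potential, both without field equations \cite{Andreev} and with a scalar potential reconstructed from an ansatz \cite{Galow}. A recent model fits the force and the glueball spectrum together, using a separate profile in the string action \cite{Mamo}. Two general results are closest to ours. Hashimoto \cite{Hashimoto} showed how to recover the string frame metric from $E(\ell)$, without imposing field equations. G\"ursoy, Kiritsis and Nitti \cite{GKN} showed, from the infrared asymptotics of five dimensional Einstein-dilaton gravity, that confinement implies a mass gap. Gaps have also been bounded in terms of geometric data \cite{Hickling,DeLuca}. To our knowledge, it has not been determined how large the gap must be for a given potential, or which potentials and masses can occur together.

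Our aim is to settle this for the lightest tensor glueball. We use its mass $m_2$, rather than the scalar mass, because its wave equation is the same for any matter content. The first result is that the force $F=dE/d\ell$ determines a threshold $M[F]$, defined in \eqref{M}, such that
\begin{equation}
m_2\ge M[F].\label{R1}
\end{equation}
Conversely, for every QCD-like force and every $m>M[F]$ we construct a solution with exactly this force, a discrete tensor spectrum and $m_2=m$.

The second result is that the Cornell potential is extremal:
\begin{equation}
F(\ell)\le\sigma+\frac{e}{\ell^2}\ \text{ for all }\ell
\quad\Longrightarrow\quad
m_2\ge\kappa\sqrt{\frac{\sigma}{e}},\qquad 1.297<\kappa<1.304 .\label{R2}
\end{equation}
Equality holds for an exact gravity dual of the Cornell potential.

The third result concerns a class of brane backgrounds which contains the radially warped Calabi-Yau solutions, KS among them, and Witten's $D_4$ model \cite{Witten}. At every distance $\ell_1$ with $F_1\equiv F(\ell_1)>\sigma$ they obey
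\begin{equation}
m_2\ge\min\left\{\frac{2}{z_1},\ 3.47\sqrt{\frac{\sigma}{\ell_1^2F_1}}\right\},
\qquad z_1=\frac1\pi\int_0^{\ell_1}\arccosh\frac{F(\ell)}{F_1}\,d\ell .\label{R3}
\end{equation}
So does the $AdS_6$ model. We also find the optimal constant in the limit $\ell_1\to0$. Yang-Mills theory violates \eqref{R3}, so none of these backgrounds reproduces both its force and its tensor mass, whatever the parameters.

Section \ref{sec:setup} describes the backgrounds and collects the known tools. In section \ref{sec:condition} we derive the threshold and construct the solutions. Sections \ref{sec:cornell} and \ref{sec:brane} prove \eqref{R2} and \eqref{R3}, and section \ref{sec:lattice} confronts the results with the lattice. Section \ref{sec:constant} deals with the sign of the constant term, and section \ref{sec:end} with open questions. Four calculations are left to appendices.

\section{The Wilson line and the tensor glueball}\label{sec:setup}

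We set $2\pi\alpha'=1$ and write the string frame metric as
\begin{equation}
ds^2=f(z)\left(-dt^2+d\vec x^{\,2}+dz^2\right)+\gamma_{mn}(z,y)\,dy^mdy^n,\qquad 0<z<z_e\le\infty .\label{metric}
\end{equation}
The boundary is at $z=0$, and $y$ runs over a compact space of any dimension, possibly a point. In the notation of \cite{Kol}, $dz=-(g/f)\,du$. The dilaton $\Phi$ may depend on $z$ and $y$. With a prime for $\partial_z$, we define
\begin{equation}
b=f^{-1/2},\qquad w=e^{-2\Phi}f^{3/2}\sqrt{\det\gamma},\qquad H=-\frac{w'}{3w}.
\end{equation}
We make four assumptions.
\begin{enumerate}
\item $f'<0$ on an interval $(0,z_*)$, on which $f$ falls from infinity to $\sigma>0$. Beyond $z_*$ we have $f\ge\sigma$. The cases $z_*=z_e$ and $z_*=\infty$ are allowed.
\item The quark separation grows as the string reaches deeper, so that the potential has no kink.
\item $w\to\infty$ at the boundary.
\item $(R_{MN}+2\nabla_M\nabla_N\Phi)\,k^Mk^N\ge0$ for null vectors $k$.
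\end{enumerate}
The last assumption is our only use of the field equations. Take the Lagrangian $e^{-2\Phi}(R+4(\partial\Phi)^2)+\mathcal L_m$, where $\mathcal L_m$ contains scalars and forms with kinetic terms of the usual sign, any dilaton couplings and any potential. The metric equation then expresses the left hand side as a sum of squares. This covers type II supergravity and the non-critical two derivative actions.

\subsection{The force and the warp factor}

A string which turns at $z_0<z_*$ exerts the force $F=f(z_0)$, and its endpoints are separated by \cite{Kinar,Hashimoto}
\begin{equation}
\ell=2\int_0^{z_0}\frac{F\,dz}{\sqrt{f^2-F^2}}.\label{length}
\end{equation}
If $\ell$ stays bounded as $z_0\to z_*$, longer strings have $F=\sigma$. Hashimoto's inversion \cite{Hashimoto} can be written as
\begin{equation}
z(f)=\frac1\pi\int_{F(\ell)>f}\arccosh\frac{F(\ell)}{f}\,d\ell ,\label{abel}
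\end{equation}
as we check in appendix \ref{app:abel}. Thus $z_1$ in \eqref{R3} is the depth reached by the string of separation $\ell_1$. Let $b_F(z)$ be the function $f^{-1/2}$ determined by \eqref{abel}, continued by the constant $\sigma^{-1/2}$ for $z>z_*$. It is defined on $(0,\infty)$ and depends only on the force.

We call a force \emph{QCD-like} if
\begin{enumerate}
\item it is smooth and $dF/d\ell<0$;
\item near $\ell=0$, $\ell^2F$ is bounded and $1/(\ell^2F)$ is integrable;
\item $\ell^2(F-\sigma)$ has a positive limit as $\ell\to\infty$.
\end{enumerate}
The first condition is the strict form of the concavity of the potential \cite{Bachas}. The second allows both a Coulomb law and asymptotic freedom. The third is the L\"uscher term, which, as in \cite{Kol}, we ask the classical string to reproduce.

Appendix \ref{app:abel} shows that for such a force $z_*=\infty$, that $b_F$ is smooth with $b_F'>0$, and that the warp factor $b_F^{-2}$ gives back $F$. It also shows that
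\begin{equation}
M_\infty\equiv\frac{3\sigma}{2}\int_0^\infty b_F'^{\,2}\,dz\ \le\ \frac{3\pi\sigma}{8}\int_0^\infty\frac{d\ell}{\ell^2F(\ell)}<\infty .\label{Minf}
\end{equation}

\subsection{The tensor modes}

A transverse traceless perturbation of the four dimensional metric obeys $\nabla^M(e^{-2\Phi}\nabla_M\psi)=0$, independently of the matter fields \cite{Estes}. The bottom of the spectrum is therefore
\begin{equation}
m_2^2=\inf_\psi\frac{\int w\left(\psi'^2+f\gamma^{mn}\partial_m\psi\,\partial_n\psi\right)dz\,dy}{\int w\,\psi^2\,dz\,dy},\label{rayleigh}
\end{equation}
where $\psi$ is normalizable and vanishes near the boundary. We impose nothing at $z_e$. A Dirichlet condition there could only raise $m_2$.

Our lower bounds use a form of Barta's method \cite{Barta}. Suppose that $v(z)\ge0$ is piecewise $C^1$, jumps only downward as $z$ increases, and satisfies
\begin{equation}
v'+v^2-3Hv+m^2\le0 .\label{riccati}
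\end{equation}
Then $m_2\ge m$. Indeed,
\[
w(\psi'^2-m^2\psi^2)=w(\psi'-v\psi)^2+(wv\psi^2)'-w\,(v'+v^2-3Hv+m^2)\,\psi^2 ,
\]
and the integral of the right hand side from the boundary to any depth is non-negative. Since $v\ge0$, the inequality \eqref{riccati} remains true if $H$ is increased. A constant $v=m$ gives
\begin{equation}
m_2\ge\tfrac32\inf H .\label{const}
\end{equation}

\section{The condition for a solution with a given force}\label{sec:condition}

The force fixes $f$, whereas the spectrum is controlled by $H$. The field equations relate the two by an inequality.

\subsection{The threshold}

The vector $k=f^{-1}(\partial_t+\partial_z)$ is the gradient of $z-t$, so it generates a twist free congruence of affinely parametrized null geodesics. On static quantities it acts as $b^2\partial_z$. Its expansion is $b^2\partial_z\ln(f^{3/2}\sqrt{\det\gamma})$, and $k^Mk^N\nabla_M\nabla_N\Phi=(b^2\partial_z)^2\Phi$. The Raychaudhuri equation therefore reads
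\[
(b^2\partial_z)^2\ln w=-3b^2b'^2-\tfrac14b^4\,\mathrm{tr}\,(\gamma^{-1}\gamma')^2-(R_{MN}+2\nabla_M\nabla_N\Phi)k^Mk^N .
\]
The first term on the right comes from the three directions $\vec x$. The other two are non-positive, so
\begin{equation}
(b^2H)'\ge b'^2 .\label{focus}
\end{equation}
In particular $b^2H$ is non-decreasing. If it were negative at some point, it would be negative all the way to the boundary, and $w$ would be bounded there. Hence $b^2H\ge0$, and integration gives
\begin{equation}
H(z,y)\ \ge\ H_F(z)\equiv\frac{1}{b_F(z)^2}\int_0^zb_F'^{\,2}\,d\tilde z\ \ge\ \frac1z .\label{HF}
\end{equation}
For $z>z_*$ we used $b\le\sigma^{-1/2}$. The last step is the Cauchy-Schwarz inequality.

For a function $H(z)$ on the half line, the substitution $\varphi=\sqrt w\,\psi$ turns the radial part of \eqref{rayleigh} into the square of
\[
\mu[H]=\inf_\varphi\frac{\|\varphi'+\frac32H\varphi\|}{\|\varphi\|},
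\]
with $L^2(0,\infty)$ norms and $\varphi$ of compact support. We define the threshold by
\begin{equation}
M[F]=\mu[H_F].\label{M}
\end{equation}
As $z\to\infty$, $\frac32H_F$ tends to $M_\infty>0$. Wide wave packets at large $z$ then give $M[F]\le M_\infty$. Also $\inf H_F>0$, so $M[F]>0$.

Now let $0<m<M[F]$ and $w_F=\exp(-3\int H_F)$. Solve $(w_F\psi')'+m^2w_F\psi=0$ with $\psi(\epsilon)=0$ and $\psi'(\epsilon)=1$. Suppose that $\psi'$ has a first zero $Z>\epsilon$. Continue $\psi$ by zero for $z<\epsilon$ and by a constant for $z>Z$. Since $w_F$ decays exponentially, this gives a normalizable function with Rayleigh quotient at most $m^2$. Cutting it off at large $z$ contradicts $m<M[F]$.

So $v=\psi'/\psi$ is positive for all $z>\epsilon$. It satisfies \eqref{riccati} with equality for $H_F$, and hence satisfies it for $H$. Every trial function in \eqref{rayleigh} is supported in $z>\epsilon$ for some $\epsilon$. We conclude that $m_2\ge M[F]$.

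\subsection{Solutions above the threshold}\label{sec:construct}

Let $F$ be QCD-like and $m>M[F]$. We work in five dimensions with the action
\begin{equation}
S=\int d^5x\sqrt{-G}\,e^{-2\Phi}\left[R+4(\partial\Phi)^2-(\partial\chi)^2-U(\Phi,\chi)\right],\label{action}
\end{equation}
and take, with $\lambda_0\ge0$ and $\lambda_1>0$,
\begin{equation}
\begin{aligned}
b&=b_F, & H&=H_F+\lambda_0+\lambda_1z,\\
\Phi'&=\frac32\left(H-\frac{b'}{b}\right),\qquad & \chi'^2&=\frac{3}{b^2}\left[b^2(\lambda_0+\lambda_1z)\right]' .
\end{aligned}\label{solution}
\end{equation}
The last expression is positive because $b$ is increasing, so $\chi$ is real and monotonic. Appendix \ref{app:potential} gives a smooth $U$ for which \eqref{solution} solves all the field equations. The force is $F$ for any $\lambda_0,\lambda_1$.

The tensor spectrum is discrete. This is because $H\to\infty$ at both ends, so by \eqref{const} functions supported near either end have arbitrarily large Rayleigh quotient.

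It remains to adjust the mass. Since $m>M[F]$, some $\varphi$ of compact support has a quotient below $m$ for $H_F$. This stays true for $\lambda_0=0$ and small enough $\lambda_1$, which we now fix. By the triangle inequality, $\mu[H]$ changes by at most $\frac32|\delta\lambda_0|$ when $\lambda_0$ is varied. By \eqref{const} it is at least $\frac32\lambda_0$. Hence it equals $m$ for some $\lambda_0$.

Every mass above $M[F]$ is thus realized, and \eqref{R1} cannot be improved for any QCD-like force.

\subsection{A single dilaton}\label{sec:single}

In five dimensional gravity with only a dilaton and its potential, \eqref{focus} is an equality. Then $b^2(H-H_F)$ is constant for a QCD-like force. Assume that $zH$ is bounded near the boundary, as it is in asymptotically $AdS$ spaces, including the logarithmic ones of \cite{GKN}. Since $b^2/z\le\int_0^zb'^2\to0$, the constant vanishes and $H=H_F$.

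The Schr\"odinger potential for $\varphi$ is $\frac94H^2-\frac32H'$. Here $H'=(b'/b)^2-2Hb'/b$, which tends to zero at large $z$ by \eqref{slope}. The potential therefore tends to $M_\infty^2$. With a single dilaton, a QCD-like force always comes with a continuum of tensor states starting at $M_\infty$. The second scalar in \eqref{action} is needed for a discrete spectrum.

\section{The Cornell potential and the minimal gap}\label{sec:cornell}

For $F=\sigma+e/\ell^2$, put $\beta=\sqrt\sigma\,b$. The inversion formula, in the form \eqref{abel2}, gives
\begin{equation}
z=\sqrt{\frac e\sigma}\,\zeta(\beta),\qquad
\zeta(\beta)=\frac1\pi\int_0^\infty\frac{\beta\,d\theta}{\sqrt{\cosh\theta-\beta^2}}=\frac{\sqrt2}{\pi}\,\beta\,K(k),\label{cornell}
\end{equation}
where $K$ is the complete elliptic integral and $k^2=(1+\beta^2)/2$. Call this profile $b_C(z)$. The Taylor series of $\zeta$ has non-negative coefficients, so $b_C$ is strictly concave.

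Consider any background of tension $\sigma$ with $F\le\sigma+e/\ell^2$. The right hand side of \eqref{abel} increases with the force, so $b_F\ge b_C$ everywhere. Fix a depth $Z$ and define
\[
B(z)=\frac{b_F(\min(z,Z))}{\sqrt\sigma\,b_F(Z)},\qquad\text{so that}\qquad H_F(Z)=\sigma\int_0^\infty B'^2dz .
\]
For $z\le Z$ we have $B\ge b_F$, and for $z\ge Z$ we have $B=\sigma^{-1/2}$. In both regions $B\ge b_C$. Using $B'^2\ge b_C'^{\,2}+2b_C'(B-b_C)'$ and integrating by parts,
\[
\int_0^\infty B'^2dz\ \ge\ \int_0^\infty b_C'^{\,2}dz-2\int_0^\infty b_C''\,(B-b_C)\,dz\ \ge\ \int_0^\infty b_C'^{\,2}dz .
\]
There are no boundary terms, since $b_C'$ is bounded and $B-b_C$ vanishes at both ends. The result does not depend on $Z$, so \eqref{const} and \eqref{HF} give
\begin{equation}
m_2\ge\frac{3\sigma}{2}\int_0^\infty b_C'^{\,2}dz=\kappa\sqrt{\frac\sigma e},\qquad
\kappa=\frac32\int_0^1\frac{d\beta}{d\zeta/d\beta}.\label{kappa}
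\end{equation}
The constant is evaluated in appendix \ref{app:kappa}. This proves \eqref{R2}.

To attain the bound, take $b=b_C$ and $\lambda_0=\lambda_1=0$ in \eqref{solution}. Then $\chi$ is constant and
\[
\Phi'=-\frac{3}{2b_C^2}\int_0^zb_C\,b_C''\,d\tilde z>0 .
\]
By appendix \ref{app:potential} this is a solution of Einstein-dilaton gravity. It runs from $AdS_5$ to flat space with a linear dilaton, and its Wilson line is exactly the Cornell potential. By section \ref{sec:single} its continuum starts at $\kappa\sqrt{\sigma/e}$, so the constant $\kappa$ is optimal.

\section{The Wilson line of brane backgrounds}\label{sec:brane}

The scalar potential in \eqref{action} was tailored to the force. We now turn to solutions of the kind studied in \cite{Kol}, which have less freedom.

Suppose that $w$ depends only on $z$, up to a fixed density in $y$. Let $r=\int_z^{z_e}f\,d\tilde z$ be the mass of a straight string reaching the end of the space, and put $h=f^{-2}$ and $\Sigma=fw$. We speak of a \emph{brane background} if $r$ ranges over $(0,\infty)$ and
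\begin{equation}
\partial_r^2\,\Sigma^{1/5}\le0,\qquad \partial_r(\Sigma\,\partial_rh)\le0 .\label{brane}
\end{equation}

The main examples are the type IIB solutions
\begin{equation}
ds^2=h^{-1/2}dx_{1,3}^2+h^{1/2}ds_6^2\label{warped}
\end{equation}
with constant axio-dilaton, imaginary self-dual flux and non-negative $D_3$ charge density. There $ds_6^2$ is Ricci flat and $\nabla^2h\le0$ \cite{GKP}. If $h$ depends only on a radial geodesic coordinate, as in KS, that coordinate is $r$ and $\Sigma$ is the area of its level sets. The first condition in \eqref{brane} is then the focusing inequality for a Ricci flat six dimensional space, and the second is $\nabla^2h\le0$.

Witten's $D_4$ model is also in the class. In suitable units it has $h=u^{-3}$, $dr=du/\sqrt{1-u^{-3}}$ and $\Sigma=u^4\sqrt{1-u^{-3}}$, so that
\[
5\Sigma\,\partial_r^2\Sigma-4(\partial_r\Sigma)^2=-(2u^3-5)^2,\qquad \Sigma\,\partial_rh=-3(1-u^{-3}).
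\]

\subsection{Comparison with a shell of $D_3$ branes}

Let $\rho$ be a constant multiple of $\Sigma^{1/5}$. It is concave and tends to infinity with $r$, so $\rho_r\equiv\partial_r\rho>0$. The flux $Q=-\rho^5\partial_rh$ is non-decreasing. Where $Q>0$,
\[
h(r)=\int_r^\infty\frac{Q}{\rho^5}\,d\tilde r\ \ge\ \frac{Q(r)}{\rho_r(r)}\int_{\rho(r)}^\infty\frac{d\rho}{\rho^5}=-\frac{\rho\,\partial_rh}{4\rho_r}.
\]
The resulting inequality is trivial where $Q\le0$. It says that
\begin{equation}
\rho^2/f\ \text{ is non-decreasing in } r .\label{mono}
\end{equation}

Let $r_1$ be the turning point of the string of separation $\ell_1$. We normalize $\rho$ by
\[
\rho(r_1)=\frac{\ell_1F_1}{C},\qquad C=\int_1^\infty\frac{dx}{x^{3/2}\sqrt{x^2-1}}=\frac{(2\pi)^{3/2}}{\Gamma(1/4)^2}=1.19814\ldots
\]
For $r>r_1$, \eqref{mono} gives $d\rho/df\ge\rho/2f\ge\rho(r_1)/(2\sqrt{fF_1})$, and concavity gives $dr\ge d\rho/\rho_r(r_1)$. Inserting both in \eqref{length},
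\[
\ell_1=2\int_{r_1}^\infty\frac{F_1\,dr}{f\sqrt{f^2-F_1^2}}\ \ge\ \frac{C\rho(r_1)}{F_1\,\rho_r(r_1)}=\frac{\ell_1}{\rho_r(r_1)} .
\]
Thus $\rho_r(r_1)\ge1$. Using concavity and \eqref{mono} once more, we find for all $r\le r_1$
\begin{equation}
\rho_r\ge1,\qquad f\ge\max\left(\sigma,\frac{\rho^2}{a}\right),\qquad a\equiv\frac{\ell_1^2F_1}{C^2}.\label{shell}
\end{equation}
One value of the force therefore constrains the whole region below the string. Equality in \eqref{shell} describes a spherical shell of $D_3$ branes \cite{Kraus}. When absorption by the branes is ignored, the radial modes of the shell lie at the zeros of $J_2J_2'$ in the variable $m\sqrt{a/\sigma}$ \cite{Giddings}. The first is $j=3.0542\ldots$, the first positive zero of $J_2'$.

\subsection{The bound on the tensor mass}

For $\varepsilon>0$ define the ratio of Bessel functions
\begin{equation}
\nu(x)=\frac{J_1(x)-\varepsilon Y_1(x)}{J_2(x)-\varepsilon Y_2(x)},\qquad\text{which obeys}\qquad \frac{d\nu}{dx}=-1-\nu^2+\frac{3\nu}{x}.\label{nu}
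\end{equation}
In appendix \ref{app:bessel} we show that for each $0<s<j$ there are $\varepsilon,X>0$ with
\begin{equation}
\nu(s)\ge\frac{J_3(s)}{J_2(s)},\qquad 0<\nu(x)\le\frac{J_1(\tilde x)}{J_2(\tilde x)}\quad(0<x\le s,\ 0<\tilde x\le X),\label{match}
\end{equation}
and that $X=2$ is allowed for $s=2.9$.

Let $m=\min\{X/z_1,\ s\sqrt{\sigma/a}\}$, and put $\bar\sigma=m^2a/s^2\le\sigma$ and $\bar f=\max(\bar\sigma,\rho^2/a)$. We build the function $v$ of \eqref{riccati} in pieces. For $z<z_1$ take $v=mJ_1(mz)/J_2(mz)$. It gives equality for $H=1/z$, so by \eqref{HF} it satisfies \eqref{riccati}. For $z>z_1$ take $v=f\,q(\rho)$ with
\[
q=\begin{cases}
\dfrac{ma}{\rho^2}\,\nu\!\left(\dfrac{ma}{\rho}\right), & \rho>\sqrt{a\bar\sigma},\\[10pt]
\dfrac{m}{\bar\sigma}\,\dfrac{J_3(m\rho/\bar\sigma)}{J_2(m\rho/\bar\sigma)}, & \rho<\sqrt{a\bar\sigma}.
\end{cases}
\]
All the arguments are at most $s$, so $q\ge0$. Both branches solve $dq/d\rho+5q/\rho=q^2+m^2/\bar f^2$. Since $\partial_z=-f\partial_r$ and $3H=5f\rho_r/\rho-\partial_rf$, we obtain from \eqref{shell}
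\[
v'+v^2-3Hv+m^2=f^2\left[q^2+\frac{m^2}{f^2}-\rho_r\left(q^2+\frac{m^2}{\bar f^2}\right)\right]\le0 .
\]
By \eqref{match}, the jumps of $v$ at $z_1$ and at $\rho=\sqrt{a\bar\sigma}$ are downward. Therefore
\begin{equation}
m_2\ge\min\left\{\frac{X}{z_1},\ sC\sqrt{\frac{\sigma}{\ell_1^2F_1}}\right\}.
\end{equation}
The choice $s=2.9$, $X=2$ gives \eqref{R3}, since $2.9\,C>3.47$.

If instead we send $\ell_1\to0$, so that $z_1\to0$, and then let $s\to j$, we get
\begin{equation}
c\,m_2^2\ \ge\ j^2C^2\,\sigma\simeq13.39\,\sigma,\qquad c=\liminf_{\ell\to0}\ell^2F .\label{sharp}
\end{equation}
The connected string in the shell geometry has $c=C^2a$ and saturates this bound. In particular $c$ cannot vanish, so the force of a brane background is never asymptotically free.

\subsection{Two extensions}

\subsubsection*{Warp factors without symmetry}

The bound \eqref{sharp} does not require a radial warp factor. In \eqref{warped}, let the six dimensional space be complete, Ricci flat and asymptotic to a cone whose base has volume $\Omega$. Let $\nabla^2h\le0$ and $\sup h=\sigma^{-2}$, and let $h$ and its gradient approach those of $a^2/r^4$. Short strings then see an $AdS_5$ space, and $c=C^2a$.

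We follow Talenti's symmetrization argument \cite{Talenti}. By Brendle's isoperimetric inequality \cite{Brendle}, a region of volume $\Omega\rho^6/6$ has boundary area at least $\Omega\rho^5$. Define $\rho(\tau)$ in this way for the region $h>\tau$. The flux $\oint|\nabla h|$ through its boundary is at most the flux at infinity, $4a^2\Omega$. The coarea formula and the Cauchy-Schwarz inequality give, for almost all $\tau$,
\[
-\Omega\rho^5\frac{d\rho}{d\tau}\ \ge\ \oint\frac{1}{|\nabla h|}\ \ge\ \frac{(\Omega\rho^5)^2}{4a^2\Omega}.
\]
Hence $\rho^{-4}\ge\tau/a^2$, and the decreasing rearrangement of $h$ is at most $\min(\sigma^{-2},a^2/\rho^4)$, the warp factor of the shell. The Rayleigh quotient is $\int|\nabla\psi|^2/\int h\psi^2$. Rearrangement does not raise the numerator, by the P\'olya-Szeg\H o inequality \cite{Balogh}, and does not lower the denominator, by the Hardy-Littlewood inequality. So $m_2\ge j\sqrt{\sigma/a}$, which is \eqref{sharp}.

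\subsubsection*{Non-critical $AdS_6$}

This model has $f=u^2/a$ and $g=(1-u_\Lambda^5/u^5)^{-1/2}$. It is not in the class \eqref{brane}, but it can be treated directly. Since $g\ge1$, \eqref{length} gives $\ell^2F\ge C^2a$. The space ends at
\[
z_e=\sqrt{\frac a\sigma}\int_0^1\frac{dx}{\sqrt{1-x^5}}=\frac{\sqrt\pi\,\Gamma(6/5)}{\Gamma(7/10)}\sqrt{\frac a\sigma}<1.254\sqrt{\frac a\sigma}.
\]
The function $v=mJ_1(mz)/J_2(mz)$ is positive for $mz\le3.83$, so $m_2\ge3.83/z_e>3.05\,C\sqrt{\sigma/(\ell^2F)}$. This is stronger than \eqref{R3}.

\section{Confronting the lattice data}\label{sec:lattice}

We use the continuum $SU(3)$ force of Necco and Sommer \cite{Necco}, with the tension $\sigma r_0^2=1.65-\pi/12$ adopted there and in \cite{Kol}. The tensor mass is \cite{Teper}
\begin{equation}
m_2=4.89(2)\sqrt\sigma\simeq5.77/r_0 .\label{latticem}
\end{equation}
The shortest distance at which table 2 of \cite{Necco} gives the force is $\ell_1=0.4\,r_c$, where $r_c=0.5133(24)\,r_0$. There
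\[
\ell_1=0.2053\,r_0,\qquad r_0^2F_1=7.30(11),\qquad \ell_1^2F_1=0.308(6).
\]

Suppose that a brane background, or the $AdS_6$ model, has this tension and passes through this one point. The second entry in \eqref{R3} is then $6.25(6)\sqrt\sigma$, which exceeds \eqref{latticem} by $28\%$. The only way to have the lattice mass is $z_1\ge2/m_2$. Since $\arccosh x\le\ln2x$, this requires
\[
\frac1{\ell_1}\int_0^{\ell_1}\ln\frac{\ell^2F}{\ell_1^2F_1}\,d\ell\ \ge\ \frac{2\pi}{m_2\ell_1}-2-\ln2\simeq2.6 .
\]
The geometric mean of the coupling $\ell^2F$ below $0.1$ fm would have to be more than ten times its value at $0.1$ fm. In Yang-Mills theory the coupling decreases there. All these backgrounds are therefore excluded, and the argument makes no use of the L\"uscher term. Likewise, by \eqref{sharp}, the asymptotically conical backgrounds without symmetry would need a Coulomb coefficient $c>0.55$.

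The general threshold is lower. For the Cornell force with $e=\pi/12$, which describes the data well \cite{Necco}, it is $M[F]\simeq2.54\sqrt\sigma$. To avoid relying on a fit, assume only that the true force is QCD-like and that
\begin{equation}
\ell^2(F-\sigma)\ge0.2\quad(\ell\ge\ell_1),\qquad \frac1{\ell^2F}\le3.3+3\ln\frac{\ell_1}{\ell}\quad(\ell\le\ell_1).\label{assume}
\end{equation}
The measured central values of $\ell^2(F-\sigma)$ lie between $0.24$ and $0.30$, and its asymptotic value is $\pi/12$. The coefficient of the logarithm is more than twice the one loop value $33/8\pi$. From \eqref{Minf},
\[
M[F]\le M_\infty\le\frac{3\pi}{8}\left[6.3\,\sigma\ell_1+\sqrt{5\sigma}\,\arctan\frac{1}{\sqrt{5\sigma}\,\ell_1}\right]\simeq4.63\sqrt\sigma .
\]
This is below \eqref{latticem}. Given \eqref{assume}, section \ref{sec:construct} supplies a solution with the exact Yang-Mills force at all distances and the correct tensor mass. A single dilaton with the same force would have a continuum starting below the lightest tensor glueball.

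\section{The sign of the constant term}\label{sec:constant}

Suppose that $E=-c/\ell+C_S+o(1)$ at short distances and $E=\sigma\ell+C_L+o(1)$ at long ones. The constant term of \cite{Kol} is
\[
\Delta C=C_L-C_S=\int_0^\infty\left(F-\sigma-\frac c{\ell^2}\right)d\ell .
\]
It vanishes for the Cornell potential. Adding a small smooth bump of either sign to the Cornell force leaves it QCD-like, so by section \ref{sec:construct} both signs occur in solutions.

For brane backgrounds with these asymptotics the sign is fixed. In the mass subtraction scheme \cite{Kinar,Kol}, $E=F\ell-2\mathcal K$ with
\[
\mathcal K(F)=r(F)+\int_{r(F)}^\infty\left(1-\sqrt{1-F^2/f^2}\right)dr=\int_0^{\pi/2}r\!\left(\frac{F}{\sin\theta}\right)\sin\theta\,d\theta ,
\]
where $r$ is regarded as a function of $f$. Thus $C_L=-2\mathcal K(\sigma)<0$. Since $\rho$ is concave and positive, $r/\rho$ is non-decreasing. By \eqref{mono} so is $r/\sqrt f$, and hence so is $\mathcal K/\sqrt F$. On the other hand, concavity of $E$ gives
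\[
2\mathcal K=\min_\ell\,(F\ell-E)=2\sqrt{cF}-C_S+o(1)\qquad(F\to\infty).
\]
So $\mathcal K/\sqrt F$ approaches $\sqrt c$ from below, which forces $C_S\ge0$. Every Coulombic brane background therefore has $\Delta C<0$, the sign seen in the examples of \cite{Kol}.

\section{Summary \& open questions}\label{sec:end}

A classical string in a solution of two derivative gravity can reproduce any QCD-like force. The only restriction this places on the tensor mass is the threshold $M[F]$, which Yang-Mills theory passes under the assumptions \eqref{assume}. Brane backgrounds obey a stronger inequality, which it fails. This does not conflict with the fits of \cite{Kol}, whose scale was set by the scalar glueball and which did not test the tensor mass.

Our statements concern the classical string and two derivative gravity. At the values of $\ell^2F$ found on the lattice, corrections to both are not parametrically small. Also, the solutions \eqref{solution} are not derived from string theory, and like those of \cite{GKN} they have an Einstein frame singularity at $z=\infty$. Three questions remain open.
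\begin{itemize}
\item Does a bound like \eqref{R3} hold for all solutions of ten dimensional supergravity, beyond the class \eqref{brane}?
\item Can the freedom left in $H$ be used to match the scalar glueball and the excited states as well?
\item How do the bounds change when the one loop energy of the string is included?
\end{itemize}

\appendix

\section{The inversion formula}\label{app:abel}

We use, for $0<p<P$,
\begin{equation}
\int_p^P\frac{x\,dx}{\sqrt{(P^2-x^2)(x^2-p^2)}}=\int_p^P\frac{pP\,dx}{x\sqrt{(P^2-x^2)(x^2-p^2)}}=\frac\pi2 .\label{kernel}
\end{equation}
Multiply \eqref{length} by $(F^2-p^2)^{-1/2}$, integrate over $F>p$ and exchange the integrals. The first identity gives, after renaming $p$ as $f$,
\begin{equation}
z(f)=\frac1\pi\int_f^\infty\frac{\ell(F)\,dF}{\sqrt{F^2-f^2}}=\frac1\pi\int_0^\infty\ell(f\cosh\theta)\,d\theta .\label{abel2}
\end{equation}
Convergence and monotonicity force $\ell\to0$ as $F\to\infty$. Writing $\ell(F)$ as the measure of the set of distances at which the force exceeds $F$, and exchanging integrals again, we get \eqref{abel}.

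Conversely, let $F$ be QCD-like and define $z(f)$ by \eqref{abel}. It is finite and tends to zero as $f\to\infty$, because $\ln F$ is integrable at $\ell=0$. It diverges as $f\to\sigma$, because $\arccosh(F/\sigma)$ falls like $1/\ell$. It is smooth: split $\ell(F)$ by a smooth cutoff, and use the second form in \eqref{abel2} for bounded $F$ and the first for large $F$. Its derivative is
\begin{equation}
-f\frac{dz}{df}=\frac1\pi\int_{F(\ell)>f}\frac{F(\ell)\,d\ell}{\sqrt{F(\ell)^2-f^2}}\ \ge\ \frac{\ell(f)}{\pi}>0 .\label{dz}
\end{equation}
So $f(z)$ is smooth and decreasing. Substituting \eqref{dz} in \eqref{length} and using the second identity in \eqref{kernel} returns $\ell(F)$.

In terms of $b=f^{-1/2}$, the inequality in \eqref{dz} reads
\begin{equation}
0<b'\le\frac{\pi b}{2\ell},\label{slope}
\end{equation}
where $\ell$ belongs to the string turning at $z$. With $b^2=1/F$,
\[
\int_0^\infty b'^2dz=\int b'\,db\ \le\ \frac\pi4\int\frac{d(1/F)}{\ell}=\frac\pi4\int_0^\infty\frac{d\ell}{\ell^2F},
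\]
which is \eqref{Minf}.

\section{The scalar potential}\label{app:potential}

We use the superpotential method \cite{Skenderis}. The Einstein metric is $e^{2A}(dx_{1,3}^2+dz^2)$ with $A=-\ln b-\frac23\Phi$, so that $A'=-H$. The Lagrangian becomes $R-\frac43(\partial\Phi)^2-(\partial\chi)^2-e^{4\Phi/3}U$. If
\[
e^{4\Phi/3}U=\tfrac{27}{4}(\partial_\Phi W)^2+9(\partial_\chi W)^2-12W^2,
\]
then all the field equations follow from
\begin{equation}
A'=-e^AW,\qquad \Phi'=\tfrac94e^A\partial_\Phi W,\qquad \chi'=3e^A\partial_\chi W .\label{flow}
\end{equation}

The functions \eqref{solution} satisfy $\chi'^2=3b^{-2}[(b^2H)'-b'^2]$, which can be rewritten as
\begin{equation}
H'+H^2=\tfrac49\Phi'^2+\tfrac13\chi'^2 .\label{einstein}
\end{equation}
Since $\chi'\neq0$, we may regard the background functions, now marked by a bar, as functions of $\chi$. On the range swept by $\chi$, define
\[
W(\Phi,\chi)=e^{-\bar A}\left[\bar H+\tfrac49\,\bar\Phi'\,(\Phi-\bar\Phi)\right].
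\]
The first two equations of \eqref{flow} hold by inspection. Along the background $dW/dz=e^{-A}(H'+H^2)$, and by the chain rule this equals $\frac49e^{-A}\Phi'^2+\chi'\,\partial_\chi W$. Comparison with \eqref{einstein} gives the third equation.

If $\chi$ is constant and $\Phi'>0$, as in section \ref{sec:cornell}, the same argument applies with $W=e^{-\bar A}\bar H$ regarded as a function of $\Phi$.

\section{The value of $\kappa$}\label{app:kappa}

Expanding \eqref{cornell} gives
\[
\frac{d\zeta}{d\beta}=\sum_{n\ge0}c_n\beta^{2n},\qquad
c_n=\frac{2n+1}{4^n}\binom{2n}{n}\frac{\Gamma(\frac n2+\frac14)}{2\sqrt\pi\,\Gamma(\frac n2+\frac34)} .
\]
Thus $c_0=1/C$, $c_1=3C/2\pi$, $c_n\to c_\infty=\sqrt2/\pi$, and
\[
\frac{c_{n+2}}{c_n}=1-\frac{3}{(2n+2)(2n+4)}\equiv e^{-\eta_n}.
\]
The $\eta_n$ decrease to zero, so $\ln(c_n/c_{n+1})=\eta_n-\eta_{n+1}+\eta_{n+2}-\dots>0$. Hence the numbers $\delta_n=(c_{n-1}-c_n)/c_0$ are positive, and
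\[
\left(\frac{d\zeta}{d\beta}\right)^{-1}=\frac{C\,(1-\beta^2)}{1-\sum_{n\ge1}\delta_n\beta^{2n}}=C\,(1-\beta^2)\sum_{n\ge0}p_n\beta^{2n}
\]
has $p_n>0$ and $\sum p_n=c_0/c_\infty=1.85407\ldots$ Therefore
\[
\kappa=\frac{3C}{2}\sum_{n\ge0}\frac{2p_n}{(2n+1)(2n+3)} .
\]
The first five $p_n$ are $1$, $0.31458$, $0.15938$, $0.09440$ and $0.06108$. They contribute $0.72195$ to the sum. The remaining $p_n$ add up to $0.22463$, so they contribute between $0$ and $0.22463\cdot\frac{2}{143}<0.00315$. This gives $1.297<\kappa<1.304$.

\section{The Bessel function inequalities}\label{app:bessel}

On $(0,j]$ we have $J_2,J_3>0$ and $Y_2<0$, and $J_1/J_2$ decreases from $+\infty$ \cite{AS}. So $\nu$ is smooth there, and it tends to zero as $x\to0$. If $s<j$, then $J_1(s)-J_3(s)=2J_2'(s)>0$, and the first inequality of \eqref{match} holds for small $\varepsilon$. By \eqref{nu}, $\nu$ can cross zero only downward, so it is positive on $(0,s]$. Since it is bounded, the second inequality holds for small $X$.

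For $s=2.9$ we take $\varepsilon=1/5$ and use the tabulated values \cite{AS}
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$x$ & $J_1$ & $J_2$ & $Y_1$ & $Y_2$\\
\hline
$1.3$ & $0.52202$ & $0.18303$ & $-0.54852$ & $-1.13041$\\
$2.9$ & $0.37543$ & $0.48323$ & $\phantom{-}0.29594$ & $-0.20382$\\
\hline
\end{tabular}
\end{center}
together with $J_3=4J_2/x-J_1$. They give $\nu(2.9)=0.6035$, while $J_3(2.9)/J_2(2.9)=0.6024$.

At a critical point of $\nu$ the second derivative is $-3\nu/x^2<0$, so $\nu$ has no local minimum. At $x=1.3$ we have $\nu=1.544$ and $d\nu/dx=0.18$, so $\nu$ increases up to that point. Beyond it we use $d\nu/dx\le-1+9/(4x^2)$, which is negative for $x>1.5$. Thus
\[
\nu\le1.545+\int_{1.3}^{1.5}\left(\frac{9}{4x^2}-1\right)dx<1.58 .
\]
This is below $J_1(2)/J_2(2)=0.57672/0.35283>1.63$, so $X=2$ is allowed.

\end{document}
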